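\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\tw}[1]{\widetilde{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\la}{\lambda}
\newcommand{\lE}[2]{E_{#1}^{(#2)}}
\newcommand{\lQ}[2]{Q_{#1}^{(#2)}}
\newcommand{\lrQ}[2]{\tw{Q}_{#1}^{(#2)}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Pseudo-energies by elimination and inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

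\begin{document}

\begin{abstract}
Pseudo-energies are loop skew Schur functions which share the symmetries of the energy function of a product of one-row crystals. Brubaker, Frieden, Pylyavskyy, and Scrimshaw gave two formulas for them: a determinant in $Q$-invariants and shape invariants, and a positive sum of products of minors of an $m \times m$ matrix.

We give short proofs of both formulas by elementary linear algebra. The first comes from a Gaussian elimination whose multipliers never have to be computed. The second comes from inverting a product of bidiagonal matrices and applying Jacobi's identity for complementary minors. This also shows that the positive sum is, up to sign, a single determinant.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Two products of bidiagonal matrices}

An $m \times n$ matrix of variables $(x_i^j)$ can be read by rows or by columns. Each row, repeated periodically, is the diagonal of an infinite bidiagonal matrix, and the product of these $m$ matrices is an $n$-periodic matrix $\tw{M}$. Each column is the diagonal of an $m \times m$ bidiagonal matrix, and the product of these $n$ matrices is denoted $\ov{M}$. The entries of $\tw{M}$ generate the ring of loop symmetric functions, and loop skew Schur functions are minors of $\tw{M}$~\cite{LP12}. The matrix $\ov{M}$ encodes the recording pattern of the geometric RSK correspondence~\cite{NY}.

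Lam and Pylyavskyy found a condition on the corners of a colored skew shape under which its loop Schur function is fixed by the $\mathrm{GL}_n$-geometric crystal operators~\cite[Thm.~5.3]{LPaff}. The basic example is a stretched staircase, whose loop Schur function tropicalizes to the energy function~\cite{LP13}. Following~\cite{BFPS}, the functions satisfying this condition are called \defn{pseudo-energies}.

\subsection{Previous results}

Brubaker, Frieden, Pylyavskyy, and Scrimshaw~\cite{BFPS} proved two main theorems about pseudo-energies. We know of no proofs other than theirs.

The first~\cite[Thm.~4.20]{BFPS} writes a pseudo-energy as a minor of a matrix $\tw{M}'$ built from certain special pseudo-energies, the $Q$-invariants and shape invariants. Their proof exhibits uni-triangular matrices $\tw{U}, \tw{V}$ by explicit formulas in minors, with separate constructions for $m \geq n$ and $m < n$. It then verifies $\tw{U}\tw{M}\tw{V} = \tw{M}'$ entry by entry, using a double Laplace expansion.

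The second~\cite[Thm.~5.5]{BFPS} writes a pseudo-energy as a sum of products of minors of $\ov{M}$. Their proof uses the highway and underway paths of~\cite{LP13II}. The Lindstr\"om/Gessel--Viennot Lemma is applied in two networks, and the resulting families of non-intersecting paths are matched by complementation, after the regions in which paths are forced have been removed.

\subsection{New results}

We give simpler proofs of both theorems (Theorems~\ref{thm:det} and~\ref{thm:sum}), for all $m$ and $n$.

For the first, we keep the idea from~\cite{BFPS} of reducing $\tw{M}$ by row and column operations which preserve pseudo-energies. The new step is to apply this invariance to the $Q$-invariants themselves. Once the diagonal blocks have been reduced, the determinant defining a $Q$-invariant is block triangular, and equals one matrix entry times two shape invariants. This identifies all the remaining entries, so neither the matrices $\tw{U}, \tw{V}$ nor the double expansion is needed.

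For the second, we take a different route. Each entry of $\tw{M}^{-1}$ on or below the diagonal is, up to sign, the corner entry of the inverse of a product of the $m \times m$ bidiagonal matrices. Jacobi's identity turns this statement about single entries into the statement that a pseudo-energy is, up to sign, a minor of
\begin{equation}
\label{eq:B}
B = \begin{pmatrix}
\ov{M} & & & \\
-\Id & \ov{M} & & \\
& \ddots & \ddots & \\
& & -\Id & \ov{M}
\end{pmatrix}.
\end{equation}
The positive formula is the expansion of this minor along the $-1$'s. No networks, families of paths, or bijections appear. The formula also comes out in a form that remains correct in a degenerate case where the printed version does not apply (Remark~\ref{rem:compare}).

\subsection{Outline of paper}

Definitions are collected in \S\ref{sec:background}. The two theorems are proved, independently of each other, in \S\ref{sec:det} and \S\ref{sec:sum}. In \S\ref{sec:final} we note that the second argument applies to the folded version of $\tw{M}$ as well.

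\subsection*{Note on citations}

No result of~\cite{BFPS} is used in the proofs. Besides classical determinant identities, we quote only the loop Jacobi--Trudi formula~\cite{LP12}, which is also the starting point in~\cite{BFPS}. The translation into minors in \S\ref{sec:background} follows~\cite{LPaff, BFPS}. The description of inverse products of bidiagonal matrices by paths in a rectangle, on which Lemma~\ref{lem:inverse} rests, is due to Noumi and Yamada~\cite[\S 1.1]{NY}. That lemma is an explicit instance of the low-rank structure of inverses of band matrices~\cite{Asplund}. The use of Jacobi's identity to prove dualities between Schur-type determinants goes back to Aitken; see~\cite[\S 4]{McDowell} for a comparison with lattice path methods.

\subsection*{Notation}

We set $[a,b] = \{a, a+1, \ldots, b\}$, which is empty if $b < a$, and $[b] = [1,b]$. The minor of $A$ in rows $I$ and columns $J$ is $\Delta_{I,J}(A)$. It is $1$ if both sets are empty, and $0$ if their sizes differ. All matrices have entries in the field $\CC(x_i^j)$, except for the extra variable $t$ in \S\ref{sec:final}.

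\section{Background on loop Schur functions and minors}
\label{sec:background}

\subsection{The matrices \texorpdfstring{$\tw{M}$ and $\ov{M}$}{M-tilde and M-bar}}
\label{sec:matrices}

Let $x_i^j$, for $i \in [m]$ and $j \in [n]$, be indeterminates, and extend the superscripts to $\ZZ$ by $x_i^{j+n} = x_i^j$. For a finite or doubly infinite sequence $y$, let $W(y)$ be the lower bidiagonal matrix with diagonal $y$ and all subdiagonal entries equal to $1$. Put $\mathbf{x}_i = (x_i^j)_{j \in \ZZ}$ and $W_j = W(x_1^j, \ldots, x_m^j)$, and define
\[
\tw{M} = W(\mathbf{x}_1) \cdots W(\mathbf{x}_m), \qquad\qquad \ov{M} = W_1 \cdots W_n.
\]
Only the identity permutation can contribute to a minor of a bidiagonal matrix. By the Cauchy--Binet formula, all minors of $\tw{M}$ and $\ov{M}$ are therefore polynomials with nonnegative coefficients.

Write $x_i^{(r)} = x_i^{r-i+1}$. Multiplying out gives $\tw{M}_{ij} = \lE{m+j-i}{i}$, where
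\[
\lE{h}{r} = \sum_{1 \leq i_1 < \cdots < i_h \leq m} x_{i_1}^{(r)} x_{i_2}^{(r+1)} \cdots x_{i_h}^{(r+h-1)}
\]
is a \defn{loop elementary symmetric function}, with $\lE{0}{r} = 1$ and $\lE{h}{r} = 0$ for $h \notin [0,m]$. In particular,
\begin{equation}
\label{eq:band}
\tw{M}_{ij} = 1 \ \text{ if } i - j = m, \qquad\qquad \tw{M}_{ij} = 0 \ \text{ if } i - j > m.
\end{equation}
The matrix $\tw{M}$ is \defn{$n$-periodic}, that is, $\tw{M}_{i+n,j+n} = \tw{M}_{ij}$. It is thus determined by its \defn{blocks} $M_d = (\tw{M}_{dn+i,j})_{i,j \in [n]}$, and $M_d = 0$ for $d < 0$.

\subsection{Pseudo-energies as corner minors}

Let $\la/\mu$ be a skew shape and $r$ an integer. Give the cell in row $a$ and column $b$ the \defn{color} $r+a-b$ modulo $n$. The \defn{loop skew Schur function} is
\[
s_{\la/\mu}^{(r)} = \sum_T \prod_{(a,b) \in \la/\mu} x_{T(a,b)}^{(r+a-b)},
\]
summed over semistandard tableaux of shape $\la/\mu$ with entries in $[m]$. With primes denoting conjugate partitions, the Jacobi--Trudi formula~\cite[Thm.~7.6]{LP12} states that $s_{\la/\mu}^{(r)} = \det\bigl(\lE{\la'_a-\mu'_b+b-a}{r+\mu'_b-b+1}\bigr)_{a,b \in [\la_1]}$. Equivalently,
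\begin{equation}
\label{eq:JT}
s_{\la/\mu}^{(r)} = \Delta_{I(\mu,r),J(\la,r)}(\tw{M}),
\end{equation}
where $I(\mu,r)$ and $J(\la,r)$ consist, respectively, of the numbers
\[
i_k = \mu'_k-k+1+r \qquad \text{and} \qquad j_k = \la'_k-k+1+r-m \qquad (k \in [\la_1]).
\]

A \defn{NW corner} of $\la/\mu$ is a cell with no neighbor above it or to its left, and a \defn{SE corner} is a cell with no neighbor below it or to its right. The function $s_{\la/\mu}^{(r)}$ is a \defn{pseudo-energy} if all NW corners have color $n$ and all SE corners have color $m$. As in~\cite{BFPS}, we always take $\la/\mu$ to have no empty columns. This loses nothing: an empty column is removed by sliding the cells to its right one step northwest, which preserves colors, corners, and tableaux.

Call $\Delta_{I,J}$ a \defn{corner minor} if $I$ meets each interval $[kn+1,kn+n]$ in a final segment and $J$ meets each such interval in an initial segment. The segments may be empty.

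\begin{lemma}
\label{lem:corner}
For a pseudo-energy, the minor in~\eqref{eq:JT} is a corner minor.
\end{lemma}

\begin{proof}
The top and bottom cells of column $k$ have colors $i_k$ and $j_k+m-1$. If $i_k + 1 \notin I(\mu,r)$, then $k = 1$ or $\mu'_{k-1} > \mu'_k$, so the top cell is a NW corner and $i_k \equiv 0 \pmod n$. If $j_k - 1 \notin J(\la,r)$, then $\la'_{k+1} < \la'_k$, so the bottom cell is a SE corner and $j_k \equiv 1 \pmod n$.
\end{proof}

\subsection{Shape invariants and \texorpdfstring{$Q$}{Q}-invariants}

Let $p = \min(m,n)$. For $i \in [p]$, the \defn{shape invariant} $S_i$ is $s^{(n)}_\la$, where $\la$ is the rectangle with $m-i+1$ rows and $n-i+1$ columns. It is nonzero because $\la$ has at most $m$ rows. Set $S_{p+1} = 1$. By~\eqref{eq:JT}, and by~\eqref{eq:band} when $i = p+1$,
\begin{equation}
\label{eq:S}
S_i = \Delta_{[i,n],[1,n+1-i]}(\tw{M}) \qquad (i \in [p+1]).
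\end{equation}

Suppose $h \geq 1$, $i \in [n]$, and $h + i \leq m$. There are unique $d \geq 1$ and $j \in [n]$ with $h = m+j-i-dn$, so that $\lE{h}{i}$ is the $(i,j)$-entry of $M_d$. Note that
\begin{equation}
\label{eq:range}
i + (n+1-j) \leq m.
\end{equation}
The \defn{$Q$-invariant} and \defn{reduced $Q$-invariant} of~\cite{BFPS} are
\[
\lQ{h}{i} = s_{\la/\mu}^{(n-i+1)} \qquad \text{and} \qquad \lrQ{h}{i} = \frac{\lQ{h}{i}}{S_{i+1}S_{n+2-j}},
\]
where, with exponents denoting repeated parts,
\[
\la = \bigl((n-i+j)^{m-n+j-1}, (n-i)^{dn-j}\bigr), \qquad \mu = \bigl((n-i+1)^{(d-1)n+i-1}\bigr).
\]
(The parameter $K$ of~\cite{BFPS} is $j-1$.) Substituting in~\eqref{eq:JT} and adding $n$ to all indices gives
\begin{equation}
\label{eq:Q}
\lQ{h}{i} = \Delta_{[n+2-j,n] \cup [dn+i,dn+n], \; [1,j] \cup [dn+1,dn+n-i]}(\tw{M}).
\end{equation}
Both~\eqref{eq:S} and~\eqref{eq:Q} are corner minors.

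\subsection{Two classical identities}

Let $A$ and $C$ be $N \times N$ matrices. For $I \subseteq [N]$, let $I^c$ be the complement of $I$ and $\Sigma I$ the sum of its elements. For $A$ invertible and $\abs{I} = \abs{J}$, Jacobi's identity~\cite[\S 0.8.4]{HJ} is
\begin{equation}
\label{eq:Jacobi}
\Delta_{I,J}(A) = (-1)^{\Sigma I + \Sigma J} \det(A) \, \Delta_{J^c,I^c}(A^{-1}).
\end{equation}
We also use the Laplace expansion of a sum~\cite{Marcus}:
\begin{equation}
\label{eq:Laplace}
\det(A+C) = \sum_{\abs{I} = \abs{J}} (-1)^{\Sigma I + \Sigma J} \Delta_{I,J}(C) \, \Delta_{I^c,J^c}(A).
\end{equation}

\section{Determinantal formula for pseudo-energies}
\label{sec:det}

Set $\lrQ{0}{i} = 1$, and $\lrQ{h}{i} = 0$ for $h < 0$. Let $\tw{M}'$ be the $n$-periodic matrix whose blocks are $M'_d = 0$ for $d < 0$, and
\[
(M'_0)_{ij} = \begin{cases}
(-1)^{n-i} S_i/S_{i+1} & \text{if } i \leq m \text{ and } j = n+1-i, \\
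1 & \text{if } i-j = m, \\
0 & \text{otherwise,}
\end{cases}
\qquad\quad
(M'_d)_{ij} = \lrQ{m+j-i-dn}{i} \quad (d \geq 1).
\]
The block $M'_0$ has exactly one nonzero entry in each row and each column.

\begin{thm}[{\cite[Thm.~4.20]{BFPS}}]
\label{thm:det}
The matrices $\tw{M}$ and $\tw{M}'$ have the same corner minors. In particular, every pseudo-energy satisfies
\[
s_{\la/\mu}^{(r)} = \Delta_{I(\mu,r),J(\la,r)}(\tw{M}').
\]
\end{thm}

\begin{ex}
Let $m = n = 2$, so that $S_1 = \lE{2}{1}\lE{2}{2}$ and $S_2 = \lE{1}{2}$. Clear the row and column of the entry $S_2$ in $M_0$, and perform the same operations on $M_1$:
\[
M_0 = \begin{pmatrix} \lE{2}{1} & 0 \\ S_2 & \lE{2}{2} \end{pmatrix} \mapsto \begin{pmatrix} 0 & -S_1/S_2 \\ S_2 & 0 \end{pmatrix},
\qquad
M_1 = \begin{pmatrix} 1 & \lE{1}{1} \\ 0 & 1 \end{pmatrix} \mapsto \begin{pmatrix} 1 & z \\ 0 & 1 \end{pmatrix}.
\]
We can identify $z$ without keeping track of the operations. They preserve $\Delta_{234,123}$, so
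\[
\lQ{1}{1} = \det \begin{pmatrix} S_2 & 0 & 0 \\ 1 & z & 0 \\ 0 & 1 & S_2 \end{pmatrix} = S_2^2 \, z,
\]
and $z = \lrQ{1}{1}$. The general case works in the same way.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For $1 \leq a < b \leq n$, we allow the operation of adding a fixed multiple of row $kn+b$ to row $kn+a$ for all $k$ at once, and that of adding a fixed multiple of column $kn+a$ to column $kn+b$ for all $k$ at once. These operations act on every block in the same way, and they preserve~\eqref{eq:band}. They also preserve corner minors, since a corner minor which uses an altered row or column uses the one added to it as well. We show that they take $\tw{M}$ to $\tw{M}'$.

First reduce $M_0$ by Gaussian elimination, using each pivot to clear the entries of that block above it and to its right. Begin with the $1$'s in positions $(m+j,j)$, if there are any. Then treat the positions $(i,n+1-i)$ for $i = p, \ldots, 1$. When we reach $(i,n+1-i)$, the rows below it and the columns to its left already agree with $M_0'$. If the entry there is $c$, expanding~\eqref{eq:S} along its first row gives $S_i = (-1)^{n-i} c \, S_{i+1}$. So $c$ is the required entry of $M_0'$, and being nonzero, it can serve as the next pivot. In the end $M_0$ has become $M_0'$.

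Now let $z$ be the $(dn+i,j)$-entry of the resulting matrix, where $d \geq 1$ and $i,j \in [n]$, and put $h = m+j-i-dn$. If $h \leq 0$, then $z = \lrQ{h}{i}$ by~\eqref{eq:band}. If $h \geq 1$, evaluate the corner minor~\eqref{eq:Q} in the new matrix. By~\eqref{eq:range}, the only nonzero entries of $M_0'$ in row $i$ and in column $j$ are at $(i,n+1-i)$ and $(n+1-j,j)$. Separating row $dn+i$ and column $j$ from the others, we therefore find
\[
\lQ{h}{i} = \det \begin{pmatrix}
(M_0')_{[n+2-j,n],[1,j-1]} & 0 & 0 \\
* & z & 0 \\
* & * & (M_0')_{[i+1,n],[1,n-i]}
\end{pmatrix}
= S_{n+2-j} \, z \, S_{i+1}.
\]
Hence $z = \lrQ{h}{i}$, and the new matrix is $\tw{M}'$. The last assertion follows from Lemma~\ref{lem:corner}.
\end{proof}

\section{A positive formula for pseudo-energies}
\label{sec:sum}

\subsection{The formula}

After translating by a multiple of $n$, the rows and columns of a corner minor are
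\begin{equation}
\label{eq:IJ}
I = \bigcup_{k=0}^d \, [kn+n+1-a_k, \, kn+n], \qquad\qquad J = \bigcup_{k=0}^d \, [kn+1, \, kn+b_k],
\end{equation}
where $d \geq 0$, $a_k, b_k \in [0,n]$, and $\sum a_k = \sum b_k$. The numbers $\alpha_k = n-a_k$ and $\beta_k = n-b_k$ count the omitted rows and columns.

\begin{thm}[{cf.~\cite[Thm.~5.5]{BFPS}}]
\label{thm:sum}
If $a_k, b_k \geq n-m$ for all $k \in [0,d]$, then
\begin{equation}
\label{eq:sum}
\Delta_{I,J}(\tw{M}) = \sum_{\substack{Y_1, \ldots, Y_d \\ Y_k \subseteq [\alpha_k+1, \, m-\beta_{k-1}]}} \; \prod_{k=0}^d \Delta_{[\alpha_k+1,m] \setminus Y_k, \; [1,m-\beta_k] \setminus Y_{k+1}}(\ov{M}),
\end{equation}
where $Y_0 = Y_{d+1} = \emptyset$.
\end{thm}

\begin{remark}
\label{rem:compare}
The sum in~\cite{BFPS} is indexed by the complements $X_k = [\alpha_k+1,m-\beta_{k-1}] \setminus Y_k$. If $\alpha_k + \beta_{k-1} \leq m$ for $k \in [d]$, then
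\[
[\alpha_k+1,m] \setminus Y_k = X_k \cup [m-\beta_{k-1}+1,m], \qquad [1,m-\beta_{k-1}] \setminus Y_k = [1,\alpha_k] \cup X_k,
\]
and~\eqref{eq:sum} is their formula term by term. Their form of the statement tacitly requires these inequalities. For example, take $m=n=3$, $d = 1$, and all $a_k, b_k$ equal to $1$. Then $\Delta_{36,14}(\tw{M}) = S_3^2 = (\ov{M}_{31})^2$, as~\eqref{eq:sum} asserts, whereas the form with $X_1$ pairs row and column sets of different sizes.
\end{remark}

\begin{ex}
For $m=n=3$, the $Q$-invariant $\lQ{1}{1} = \Delta_{3456,1245}(\tw{M})$ has $(\alpha_0,\alpha_1) = (2,0)$ and $(\beta_0,\beta_1) = (1,1)$. The two steps of the proof below are the two equalities in
\[
\lQ{1}{1} = \det \left(\begin{array}{cc|cc}
\ov{M}_{31} & \ov{M}_{32} & 0 & 0 \\ \hline
-1 & 0 & \ov{M}_{11} & 0 \\
0 & -1 & \ov{M}_{21} & \ov{M}_{22} \\
0 & 0 & \ov{M}_{31} & \ov{M}_{32}
\end{array}\right)
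= \ov{M}_{31} \, \Delta_{13,12}(\ov{M}) + \ov{M}_{32} \, \Delta_{23,12}(\ov{M}).
\]
\end{ex}

\subsection{Passing to inverses}

Let $N = (d+1)n$, and let $L$ be the submatrix of $\tw{M}$ in rows and columns $[N]$. By triangularity, $L$ is the product of the matrices $W(x_a^1, \ldots, x_a^N)$ for $a = 1, \ldots, m$. Put $G_j = W_1 \cdots W_j$, so that $G_0 = \Id$ and $G_{j+n} = \ov{M} G_j$.

\begin{lemma}
\label{lem:inverse}
If $i,j \in [N]$ and $j - i < m$, then $(L^{-1})_{ij} = (-1)^{i+j+m-1} (G_i^{-1} G_{j-1})_{m1}$.
\end{lemma}

\begin{proof}
If $i < j$, both sides vanish, because $L$ is lower triangular and $G_i^{-1}G_{j-1} = W_{i+1} \cdots W_{j-1}$ is a product of at most $m-2$ bidiagonal matrices.

Suppose $i \geq j$, so that $G_i^{-1} G_{j-1} = W_i^{-1} \cdots W_j^{-1}$. Let $Z = \sum_\pi \prod_{(a,c) \in \pi} 1/x_a^c$, where $\pi$ runs over the sequences from $(1,j)$ to $(m,i)$ in which each step increases one coordinate by $1$. The matrix $W(y)^{-1}$ is lower triangular, with $(b,a)$-entry $(-1)^{b-a}/(y_a y_{a+1} \cdots y_b)$. Cutting each $\pi$ into runs with constant first coordinate thus shows that $(L^{-1})_{ij} = (-1)^{i-j} Z$. Cutting it into runs with constant second coordinate shows that $(W_i^{-1} \cdots W_j^{-1})_{m1} = (-1)^{m-1} Z$.
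\end{proof}

Let $B$ be the matrix~\eqref{eq:B}, with block rows and block columns numbered $0, \ldots, d$. Omitting the first $\alpha_k$ rows of block row $k$ and the last $\beta_k$ columns of block column $k$, just as in~\eqref{eq:IJ}, leaves
\[
\ov{I} = \bigcup_{k=0}^d \, [km+\alpha_k+1, \, km+m], \qquad\qquad \ov{J} = \bigcup_{k=0}^d \, [km+1, \, km+m-\beta_k].
\]

\begin{prop}
\label{prop:B}
If $\alpha_k, \beta_k \leq m$ for all $k$, then $\Delta_{I,J}(\tw{M}) = \pm \Delta_{\ov{I},\ov{J}}(B)$.
\end{prop}

\begin{proof}
The triangular matrices $L$ and $B$ both have determinant $\prod_{a \in [m], c \in [n]} (x_a^c)^{d+1}$. By~\eqref{eq:Jacobi}, it is enough to show that
\begin{equation}
\label{eq:complements}
\Delta_{J^c,I^c}(L^{-1}) = \pm \Delta_{\ov{J}^c,\ov{I}^c}(B^{-1}).
\end{equation}
On the left, the rows are $i = (l+1)n-\beta$ and the columns are $j = kn+1+\alpha$, where $k,l \in [0,d]$, $0 \leq \beta < \beta_l$, and $0 \leq \alpha < \alpha_k$. On the right, they are given by the same expressions with $m$ in place of $n$. For $l < k$, the entries on both sides are zero. For $l \geq k$, the $(l,k)$-block of $B^{-1}$ is $\ov{M}^{\,k-l-1}$, so the entry on the right is
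\[
e_{m-\beta}^t \, \ov{M}^{\,k-l-1} \, e_{1+\alpha},
\]
where $e_1, \ldots, e_m$ are the standard column vectors. Since $j - i \leq \alpha < m$, Lemma~\ref{lem:inverse} gives the entry on the left as
\begin{equation}
\label{eq:entry}
(-1)^{i+j+m-1} \, u_\beta \, \ov{M}^{\,k-l-1} \, v_\alpha, \qquad \text{where} \quad u_\beta = e_m^t W_{n-\beta+1} \cdots W_n, \quad v_\alpha = W_1 \cdots W_\alpha \, e_1.
\end{equation}
The signs can be removed by negating rows and columns. Each $W_c$ is bidiagonal with $1$'s on the subdiagonal, so $v_\alpha$ is $e_{1+\alpha}$ plus a combination of $e_1, \ldots, e_\alpha$. Likewise, $u_\beta$ is $e^t_{m-\beta}$ plus a combination of $e^t_{m-\beta+1}, \ldots, e^t_m$. Hence uni-triangular operations among the columns with the same $k$, and among the rows with the same $l$, replace every $v_\alpha$ by $e_{1+\alpha}$ and every $u_\beta$ by $e^t_{m-\beta}$. This proves~\eqref{eq:complements}.
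\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Write the submatrix of $B$ in rows $\ov{I}$ and columns $\ov{J}$ as $A + C$, where $A$ comes from the blocks $\ov{M}$ and $C$ from the blocks $-\Id$. The matrix $C$ has one entry $-1$ for each $k \in [d]$ and $y \in [\alpha_k+1,m-\beta_{k-1}]$. Its position in the submatrix is $(y+\rho_k,y+\sigma_k)$, where the offsets $\rho_k,\sigma_k$ do not depend on $y$. These entries all lie on one diagonal of $B$, so a nonzero minor of $C$ amounts to a choice of subsets $Y_k \subseteq [\alpha_k+1,m-\beta_{k-1}]$, and is the product of the chosen $-1$'s. The corresponding term of~\eqref{eq:Laplace} is the product in~\eqref{eq:sum}, multiplied by
\[
\prod_{k=1}^d (-1)^{(1+\rho_k+\sigma_k)\abs{Y_k}}.
\]
The term vanishes unless all the remaining blocks of $A$ are square, that is, unless $\abs{Y_{k+1}} = \abs{Y_k} + \alpha_k - \beta_k$ for all $k$. This determines every $\abs{Y_k}$, so all nonzero terms carry the same sign.

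By Proposition~\ref{prop:B}, the two sides of~\eqref{eq:sum} agree up to sign. Both have nonnegative coefficients (\S\ref{sec:matrices}), so they are equal.
\end{proof}

The hypothesis of Theorem~\ref{thm:sum} excludes no nonzero pseudo-energy. This is stated without proof in~\cite[Rem.~5.6]{BFPS}, and it follows quickly from Theorem~\ref{thm:det}.

\begin{cor}
Every nonzero pseudo-energy equals $\Delta_{I,J}(\tw{M})$ for some sets~\eqref{eq:IJ} with $a_k,b_k \geq n-m$ for all $k$. It is therefore a sum of products of minors of $\ov{M}$.
\end{cor}

\begin{proof}
Write it as a corner minor $\Delta_{I,J}(\tw{M}) = \Delta_{I,J}(\tw{M}')$. We may assume $m < n$. For $j \in [n-m]$, the $1$ in position $(kn+m+j,kn+j)$ of $\tw{M}'$ is the only nonzero entry in its row and in its column, so a nonzero minor uses both or neither. Taking $j = 1$ and $j = n-m$ shows that either $a_k,b_k \geq n-m$ or $a_k = b_k = 0$. In the second case, raise $a_k$ and $b_k$ to $n-m$. This only adjoins isolated $1$'s, so it changes the minor at most by a sign, and by nonnegativity of coefficients it does not change it at all.
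\end{proof}

\section{Final remarks}
\label{sec:final}

Proposition~\ref{prop:B} has a counterpart for the folded matrix $\wh{M}(t) = \sum_{d \geq 0} t^d M_d$. For $i \in [p]$,
\begin{equation}
\label{eq:folded}
\Delta_{[i,n],[1,n+1-i]}\bigl(\wh{M}(t)\bigr) = \Delta_{[i,m],[1,m+1-i]}\bigl(\ov{M} - (-1)^n t \, \Id\bigr).
\end{equation}
Indeed, folding is multiplicative, so both matrices have determinant $\prod_{a \in [m]} (x_a^1 \cdots x_a^n - (-1)^n t)$, and the coefficient of $t^l$ in $\wh{M}(t)^{-1}$ is the $(l,0)$-block of $L^{-1}$ for any $d \geq l$. Summing~\eqref{eq:entry} against $t^l$ gives
\[
\bigl(\wh{M}(t)^{-1}\bigr)_{n-\beta,1+\alpha} = (-1)^{m+n+\alpha+\beta} \, u_\beta \bigl(\ov{M} - (-1)^n t \, \Id\bigr)^{-1} v_\alpha \qquad (0 \leq \alpha,\beta < i-1).
\]
Uni-triangular operations and~\eqref{eq:Jacobi} yield~\eqref{eq:folded} up to sign, as before. The sign is fixed by setting $t = 0$, where the left side is $S_i \neq 0$ and the right side has nonnegative coefficients.

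Up to sign, the coefficients on the left of~\eqref{eq:folded} are the cylindric pseudo-energies studied in~\cite[\S 6.2]{BFPS}, and expanding the right side in $t$ gives the sums of minors found there. The identity is close in spirit to the known agreement between the spectral curves of a toric network and its transpose~\cite[\S 10]{ILP}, which can also be obtained by block elimination in a Kasteleyn matrix~\cite[\S 3]{MS}.

\end{document}
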